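\documentclass[12pt]{amsart}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\def\RR{\mathbb R}
\def\QQ{\mathbb Q}
\def\into{\longrightarrow}

\title[Compactness for algebraic hypergraphs]{A short proof of Schmerl's compactness theorem for algebraic hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\begin{abstract}
Schmerl proved that $\kappa$-colorability of algebraic hypergraphs is decidable for every infinite cardinal $\kappa$. We give a short proof of the compactness theorem behind this result, using linear algebra and derivations in place of partition calculus.
\end{abstract}

Let $p(x_0,\ldots,x_{k-1})$ be a real polynomial whose variables are divided into $k \geq 2$ blocks of length $n$. Its {\bf zero hypergraph} has the points of $\RR^n$ as vertices, and a set of $k$ points is an edge if, listed in some order, they form a zero of $p$. A hypergraph $H$ arising in this way is an {\bf algebraic} $k$-hypergraph. Its {\bf chromatic number} $\chi(H)$ is the least number of colors with which the vertices can be colored leaving no edge monochromatic. When $\chi(H) \leq \kappa$, the polynomial is called $\kappa$-{\bf avoidable}.

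Schmerl characterized the $\aleph_0$-avoidable polynomials in \cite{avoid} and the $\kappa$-avoidable ones, for all infinite $\kappa$, in \cite{alg}. The only obstructions are semialgebraic immersions of certain hypergraphs $L(\RR^d,P)$ built from finite templates $P$. One can search for such an immersion, so the rational polynomials that are not $\kappa$-avoidable can be enumerated. To enumerate the others, one needs a finite certificate that no immersion exists. The main theorem of \cite{dec} supplies it: if $H$ contains a large enough finite piece $L(M^d,P)$, then there is a semialgebraic immersion, and both $M$ and the immersion are uniform in the coefficients of $p$. This settled a conjecture from \cite{avoid}.

The proof in \cite{dec}, the only one we know of, takes place in a saturated field of cardinality above $\beth_{\omega+\omega}$. It puts the supports of the points of a grid into a normal form by means of polarized and canonical Erd\H{o}s-Rado theorems, and then simplifies that form by two minimality arguments.

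The proof given here needs no partition theorem and no normal form. We start with a grid having sides $\omega_1,\ldots,\omega_d$ and remove its sides one at a time, longest first. By linear algebra, the equations of the grid survive when a slice is moved by field automorphisms fixing a small set. By counting, there is a derivation $D$ that vanishes on this set and on no point of some slice. We replace the whole side by the images of that slice under $e^{zD}$. After $d$ steps, what remains is the Taylor series of the desired immersion. The resulting statement is slightly stronger than Schmerl's, since the template never has to be collapsed and the finite piece need only be immersed.

Several ingredients are borrowed. From \cite{dec} we keep the symmetrized polynomial, the passage to a large real closed field with a transcendence basis, and the patching of finitely many formulas into one. Grids whose sides are successive cardinals occur in a lemma of Erd\H{o}s and Hajnal used in \cite{avoid} and \cite{alg}. Lemma~3.1.1 elaborates the familiar fact that a polynomial vanishing on the $k$-th power of a set vanishes on the $k$-th power of its Zariski closure; compare the treatment of $d=1$ in \cite[Corollary~4.9]{dec}. The map $e^{zD}$ is the classical Taylor homomorphism of differential algebra.

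There are four sections. Background on derivations and real closed fields is collected in \S1, and templates are reviewed in \S2. The compactness theorem is proved in \S3, and decidability is deduced from it in \S4.

\bigskip

{\bf \S1.\@ Preliminaries.} We fix some notation and prepare the algebra needed in \S3.

\smallskip

{\bf 1.1.\@ Notation.} We identify $k < \omega$ with $\{0,\ldots,k-1\}$ and write $\kappa^{+i}$ for the $i$-th successor of the cardinal $\kappa$. A {\bf box} is a product $X = X_0 \times \cdots \times X_{d-1}$ of nonempty sets, its {\bf sides}. A function on a box is {\bf one-to-one in each coordinate} if it separates any two points that differ in exactly one coordinate. Derivations and automorphisms act on tuples componentwise.

\smallskip

{\bf 1.2.\@ Derivations.} Let $F$ be a field of characteristic $0$. A derivation of $F$ may be prescribed arbitrarily on a transcendence basis, and is determined by its values there. If it vanishes on a subfield, then it vanishes on every element algebraic over that subfield \cite[Chap.\@ VIII, \S5]{lang}.

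A derivation $D$ of $F$ acts coefficientwise on any ring of formal power series over $F$. If $z$ is one of the indeterminates, then, by the Leibniz rule,
$$
e^{zD} = \sum_{m<\omega} \frac{z^mD^m}{m!}
$$
is an automorphism of this ring, with inverse $e^{-zD}$. It fixes each series on whose coefficients $D$ vanishes.

\bigskip

{\sc Lemma 1.1}: {\em Each field $K$ of characteristic $0$ has a purely transcendental extension $F$ with a set ${\mathcal D}$ of derivations of $F$ satisfying the following.

\begin{itemize}
\item[(a)] If $\lambda$ is infinite, $A \subseteq F$ and $|A| \leq \lambda$, then some $D \in {\mathcal D}$ vanishes on $A$ and has at most $\lambda$ zeros in $K$.

\item[(b)] If $a \in K$, $D_0,\ldots,D_{d-1} \in {\mathcal D}$ and $g = e^{z_0D_0} \cdots e^{z_{d-1}D_{d-1}}a$, then there is a polynomial $G(z_0,\ldots,z_{d-1},\xi)$ over $F$ such that $G(z,g) = 0$ and $a$ is a simple root of $G(0,\xi)$.
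\end{itemize}}

\bigskip

{\it Proof}. Let $T$ be a transcendence basis of $K$ over $\QQ$, and let $F = K(b_t : t \in T)$, where the $b_t$ are new indeterminates. For $S \subseteq T$, let $D_S$ be the derivation of $F$ that vanishes on $S$ and on all the $b_t$, and has $D_St = b_t$ for $t \in T \setminus S$. Let ${\mathcal D} = \{D_S : S \subseteq T\}$.

(a) Choose $S$ with $|S| \leq \lambda$ so that every element of $A$ is algebraic over $\QQ(S)(b_t : t \in T)$. Then $D_S$ vanishes on $A$. It suffices to show that any $a \in K$ with $D_Sa = 0$ is algebraic over $\QQ(S)$. Let $\partial_t$ be the derivation of $K$ extending $\partial/\partial t$. Then
$$
D_Sa = \sum_{t \in T \setminus S} b_t\,\partial_ta,
$$
where only finitely many terms are nonzero. The $b_t$ are linearly independent over $K$, so $\partial_ta = 0$ for $t \in T \setminus S$. Let $\mu$ be the monic minimal polynomial of $a$ over $\QQ(T)$. Applying such a $\partial_t$ to $\mu(a) = 0$ gives an equation for $a$ of lower degree, so $\partial_t$ vanishes on the coefficients of $\mu$. These coefficients therefore lie in $\QQ(S)$.

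(b) The automorphism $\sigma = e^{z_0D_0} \cdots e^{z_{d-1}D_{d-1}}$ sends each $t \in T$ to $t$ plus a linear form in $z_0,\ldots,z_{d-1}$. Take the minimal polynomial of $a$ over $\QQ(T)$, and clear denominators to get $\mu \in \QQ[T][\xi]$. Let $G$ result from applying $\sigma$ to the coefficients of $\mu$. Then $G(z,g) = \sigma(\mu(a)) = 0$ and $G(0,\xi) = \mu(\xi)$. \qed

\bigskip

{\bf 1.3.\@ Real Closed Fields.} Formulas are in the language of ordered fields. By Tarski's theorem, the theory ${\sf RCF}$ of real closed fields is complete, model complete and decidable \cite[\S3.3]{marker}. In particular, Rolle's Theorem holds for differentiable semialgebraic functions over any real closed field $R$.

A {\bf Nash} function is a semialgebraic $C^\infty$ function on an open subset of some $R^m$. We use two textbook facts, valid for all real closed $R$ \cite[\S\S2.9, 8.1]{rag}.

\begin{itemize}
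\item[(N1)] Taylor expansion at $0$ is an injective ring homomorphism from the germs of Nash functions at $0$ into $R[[z_0,\ldots,z_{m-1}]]$.

\item[(N2)] (Implicit Function Theorem) If $G(z,\xi)$ is a polynomial over $R$ and $a \in R$ is a simple root of $G(0,\xi)$, then there is a Nash function $g$ near $0$ with $g(0) = a$ and $G(z,g(z)) = 0$.
\end{itemize}

The Taylor series of the function in (N2) is the only formal root of $G$ with constant term $a$. Indeed, if $g$ and $g'$ are two such roots, then $0 = G(z,g) - G(z,g')$ is the product of $g-g'$ and a series with nonzero constant term.

\bigskip

{\bf \S2.\@ Templates.} Here we recall the notions from \cite{alg} and \cite{dec} that the theorem involves, and express immersions by equations.

For $d \geq 1$, a $d$-{\bf dimensional} $k$-{\bf template} is a set $P = \{P^0,\ldots,P^{k-1}\}$ of $k$ distinct $d$-tuples. The {\bf template hypergraph} $L(X,P)$ has the box $X = X_0 \times \cdots \times X_{d-1}$ as its vertex set. Its edges are the $k$-element sets that can be listed as $x^0,\ldots,x^{k-1}$ so that $x^r_i = x^{r'}_i$ whenever $P^r_i = P^{r'}_i$. Since only equalities within each coordinate matter, we always take $P \subseteq k^d$.

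A {\bf labeling} in $X$ is a tuple $u = \langle u_0,\ldots,u_{d-1} \rangle$ of functions $u_i : k \into X_i$. It determines the points
$$
u[r] = \langle u_0(P^r_0),\ldots,u_{d-1}(P^r_{d-1}) \rangle \in X \qquad (r<k).
$$
The edges of $L(X,P)$ are just those sets $\{u[0],\ldots,u[k-1]\}$ that have $k$ elements.

An {\bf immersion} of $L(X,P)$ into a $k$-hypergraph $H$ is a map $h$ from $X$ to the vertices of $H$ that is one-to-one in each coordinate and takes each edge on which it is one-to-one to an edge. An {\bf embedding} is a one-to-one immersion.

Suppose that $H$ is the zero hypergraph of $p$, formed over a real closed field $R$. Put
$$
q(x_0,\ldots,x_{k-1}) = \prod_\rho p(x_{\rho(0)},\ldots,x_{\rho(k-1)}) \cdot \prod_{r<r'<k} \|x_r - x_{r'}\|^2,
$$
where $\rho$ runs through the permutations of $k$. Then $q$ vanishes at $k$ points of $R^n$ iff two of them coincide or they form an edge. For any field $\Omega \supseteq R$, call $h : X \into \Omega^n$ a {\bf solution} if
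$$
q\big(h(u[0]),\ldots,h(u[k-1])\big) = 0
$$
for every labeling $u$ in $X$. Thus, {\em a map $h : X \into R^n$ is an immersion iff it is a solution and is one-to-one in each coordinate.}

Let $e(P)$ be the least size of a set $I \subseteq d$ such that the projection onto the coordinates in $I$ is one-to-one on $P$. Then $1 \leq e(P) < k$ \cite[\S1]{alg}. The following earlier characterization plays no part in \S3. As in \cite{dec}, it serves only to pass from compactness to chromatic numbers.

\bigskip

{\sc Theorem 2.1}: (Schmerl \cite[Theorems~1.1 and~2.2]{alg}) {\em Let $H$ be an algebraic $k$-hypergraph and $\kappa$ an infinite cardinal. Then $\chi(H) > \kappa$ iff, for some $d$ and some $d$-dimensional $k$-template $P$ with $\kappa^{+(e(P)-1)} < 2^{\aleph_0}$, there is a semialgebraic immersion of $L(\RR^d,P)$ into $H$.}

\bigskip

{\sc Remark}: Immersions in \cite{alg} are also required to be analytic. This makes no difference, since a semialgebraic map is analytic on some open box. Also, only $d < k$ need be considered: project $P$ onto a set $I$ witnessing $e(P)$, and hold fixed the arguments of the immersion outside $I$.

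\bigskip

{\bf \S3.\@ Compactness.} Let $p(x_0,\ldots,x_{k-1},y)$ be a polynomial over $\QQ$, where the $x_r$ are $n$-tuples of variables and $y$ is an $\ell$-tuple. For an $\ell$-tuple $c$ from a real closed field, $H_c$ is the zero hypergraph of $p(x_0,\ldots,x_{k-1},c)$ over that field. In a formula $\varphi(z,x,y)$, the tuples $z,x,y$ have lengths $d,n,\ell$.

\bigskip

{\sc Theorem 3.1}: {\em From $p$ and a $d$-dimensional $k$-template $P$, one can compute $M < \omega$ and a formula $\varphi(z,x,y)$ with the following property. For every $c \in \RR^\ell$, if $L(M^d,P)$ has an immersion into $H_c$, then $\varphi(z,x,c)$ defines an immersion of $L(\RR^d,P)$ into $H_c$.}

\bigskip

This contains \cite[Theorem~3.1]{dec}. There, $L(M^d,P)$ is assumed to be embedded, and there is a formula $\varphi_\pi$ for each surjection $\pi : d \into m$. The conclusion is that some $\varphi_\pi(z,x,c)$ defines an immersion of $L(\RR^m,P^\pi)$, where $P^\pi$ is obtained from $P$ by merging the coordinates in each fiber of $\pi$. Theorem~3.1 says that the identity map will always do for $\pi$.

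\bigskip

{\it Proof}. We need two lemmas. The first replaces one side of a box by a family of automorphisms. In it, $q$ may be any polynomial over $\Omega$.

\bigskip

{\sc Lemma 3.1.1}: {\em Let $h : X \into \Omega^n$ be a solution and $j < d$. Write the points of $X$ as $(s,\beta)$, with $s \in X_j$ and $\beta \in Y = \prod_{i \neq j}X_i$. There is $A \subseteq \Omega$ with $|A| \leq |Y| + \aleph_0$ such that, whenever $s \in X_j$ and $\langle \tau_\zeta : \zeta \in Z \rangle$ is a nonempty family of automorphisms of $\Omega$ fixing $A$ pointwise,
$$
h'(\zeta,\beta) = \tau_\zeta\, h(s,\beta)
$$
is a solution on the box obtained from $X$ by replacing $X_j$ with $Z$.}

\bigskip

{\it Proof}. Fix the parts $u_i$, $i \neq j$, of a labeling. There are at most $|Y| + \aleph_0$ ways to do so, and hence it suffices to find a finite $A$ that works for all labelings having these parts. They determine $\beta_0,\ldots,\beta_{k-1} \in Y$ such that $u[r] = (u_j(P^r_j),\beta_r)$.

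For $s \in X_j$, let $v(s) \in \Omega^N$ list the values of all monomials of degree at most $\deg q$, including $1$, at the $nk$ entries of $h(s,\beta_0),\ldots,h(s,\beta_{k-1})$. In each monomial of $q$, group the variables from the blocks $x_r$ according to the value of $P^r_j$. This yields a $k$-linear form $B$ on $\Omega^N$, independent of $u_j$, such that
$$
q\big(h(u[0]),\ldots,h(u[k-1])\big) = B\big(v(u_j(0)),\ldots,v(u_j(k-1))\big).
$$
The same formula holds for $h'$, with $v'(\zeta) = \tau_\zeta v(s)$ in place of $v$.

Let $V$ be the span over $\Omega$ of all the $v(s)$. Since $h$ is a solution and $u_j$ is arbitrary, $B$ vanishes on $V^k$. Let $A$ consist of the entries of the vectors in a basis of $V$. An automorphism fixing $A$ pointwise maps $V$ into $V$. So each $v'(\zeta)$ is in $V$, and the required equations hold for $h'$. \qed

\bigskip

{\sc Lemma 3.1.2}: {\em Let $K$ be real closed and $c \in K^\ell$, and let $h$ be an immersion of $L(\omega_1 \times \cdots \times \omega_d,P)$ into $H_c$. Then, over some real closed $R \supseteq K$, there is a semialgebraic immersion of $L(R^d,P)$ into $H_c$.}

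\bigskip

{\it Proof}. Form $q$ from $p(x_0,\ldots,x_{k-1},c)$ as in \S2, and take $F$ and ${\mathcal D}$ from Lemma~1.1. Let $Z_0,\ldots,Z_{d-1}$ be disjoint sets of $k$ indeterminates each. Let $\Omega$ be the field of fractions of $F[[Z_0 \cup \cdots \cup Z_{d-1}]]$. The automorphisms $e^{\zeta D}$ extend to $\Omega$.

Starting from $h_d = h$, we choose $s_j \in \omega_{j+1}$ and $D_j \in {\mathcal D}$ for $j = d-1,\ldots,0$ in turn, and put
$$
h_j(\alpha,\zeta_j,\ldots,\zeta_{d-1}) = e^{\zeta_jD_j}\,h_{j+1}(\alpha,s_j,\zeta_{j+1},\ldots,\zeta_{d-1})
$$
for $\alpha \in \omega_1 \times \cdots \times \omega_j$ and $\zeta_i \in Z_i$. (When $j=0$, the tuple $\alpha$ is empty.) We require:

\begin{itemize}
\item[(1)] $h_j$ is a solution on $\omega_1 \times \cdots \times \omega_j \times Z_j \times \cdots \times Z_{d-1}$;

\item[(2)] $D_j\,h(\alpha,s_j,\ldots,s_{d-1}) \neq 0$ for all $\alpha \in \omega_1 \times \cdots \times \omega_j$.
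\end{itemize}

Suppose that we have $h_{j+1}$, and apply Lemma~3.1.1 to its side $\omega_{j+1}$. The product of the other sides has size at most $\aleph_j$, so we get $A \subseteq \Omega$ with $|A| \leq \aleph_j$. Write each element of $A$ as a quotient of two series. By Lemma~1.1(a), there is $D_j$ that vanishes on all coefficients of these series and has at most $\aleph_j$ zeros in $K$. Each $e^{\zeta D_j}$ fixes $A$ pointwise, so (1) holds for any choice of $s_j$. For each $\alpha$, the map $s \mapsto h(\alpha,s,s_{j+1},\ldots,s_{d-1})$ is one-to-one, so $D_j$ sends at most $\aleph_j$ of its values to $0$. As there are at most $\aleph_j$ tuples $\alpha$, some $s_j \in \omega_{j+1}$ satisfies (2). This completes the construction.

Let $a = h(s_0,\ldots,s_{d-1})$, and consider the $n$-tuple of power series
$$
f(z) = e^{z_0D_0} \cdots e^{z_{d-1}D_{d-1}}a = a + \sum_{j<d} z_jD_ja + \cdots.
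$$
By (2), $D_ja \neq 0$ for each $j$. Also, $h_0(\zeta_0,\ldots,\zeta_{d-1}) = f(\zeta_0,\ldots,\zeta_{d-1})$. Applying (1) to a labeling in which each $u_i$ enumerates $Z_i$, we obtain
\begin{equation}\tag{3}
q\big(f(u[0]),\ldots,f(u[k-1])\big) = 0,
\end{equation}
an identity of power series in the $dk$ indeterminates $u_i(\nu)$.

Being purely transcendental over $K$, the field $F$ can be ordered. Let $R$ be its real closure. By Lemma~1.1(b) and (N2), $f$ is the Taylor series of a Nash map $\tilde f : J^d \into R^n$, for some interval $J = (-\varepsilon,\varepsilon)$ of $R$. The left side of (3) is then the Taylor series of the Nash function $u \mapsto q(\tilde f(u[0]),\ldots,\tilde f(u[k-1]))$ on $J^{dk}$. By (N1), this function is zero once $\varepsilon$ is small enough, so $\tilde f$ is a solution.

Since $(\partial \tilde f/\partial z_j)(0) = D_ja \neq 0$, we may decrease $\varepsilon$ so that, for each $j$, some component of $\partial \tilde f/\partial z_j$ has no zero on $J^d$. By Rolle's Theorem, $\tilde f$ is one-to-one in each coordinate, and so it is an immersion. Finally, compose $\tilde f$ in each coordinate with the bijection $t \mapsto \varepsilon t/(1+|t|)$ from $R$ onto $J$. \qed

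\bigskip

We now prove the theorem. For $1 \leq M < \omega$, let $\iota_M(y)$ be a formula saying that $L(M^d,P)$ has an immersion into $H_y$. For each formula $\varphi(z,x,y)$, let $\iota_\varphi(y)$ say that $\varphi$, with parameter $y$, defines an immersion of $L(R^d,P)$ into $H_y$, where $R$ is the ambient field. We claim that, for new constants $c$, the theory
$$
{\sf RCF} \cup \{\iota_M(c) : 1 \leq M < \omega\} \cup \{\neg\iota_\varphi(c) : \varphi \mbox{ a formula}\}
$$
is inconsistent.

Suppose that it is consistent. Add constants for the entries of $h(\alpha)$, for $\alpha \in \omega_1 \times \cdots \times \omega_d$, and axioms saying that $h$ is an immersion into $H_c$. Any finitely many of these axioms concern only a finite box, and can be satisfied because of the $\iota_M(c)$. So the enlarged theory has a model $K$. Lemma~3.1.2 gives $R \supseteq K$ and an immersion of $L(R^d,P)$ into $H_c$ defined with parameters from $R$. The real closure of $\QQ(c)$ is an elementary substructure of $R$, so the parameters can be taken from it, and they are then definable from $c$. Hence $R \models \iota_\varphi(c)$ for some $\varphi$. Since $K \prec R$, this is a contradiction, and the claim follows.

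As $\iota_M$ implies $\iota_{M'}$ for $M' \leq M$, compactness gives a single $M$ and formulas $\varphi_0,\ldots,\varphi_m$ such that
$$
{\sf RCF} \vdash \forall y\,\big(\iota_M(y) \rightarrow \iota_{\varphi_0}(y) \vee \cdots \vee \iota_{\varphi_m}(y)\big).
$$
Let $\varphi(z,x,y)$ say that $\varphi_i(z,x,y)$ holds for the least $i$ such that $\iota_{\varphi_i}(y)$. Then $\forall y\,(\iota_M(y) \rightarrow \iota_\varphi(y))$ is true in $\RR$, as required. Since ${\sf RCF}$ is decidable, a pair $M,\varphi$ making this sentence true can be found by search. This proves Theorem~3.1. \qed

\bigskip

{\bf \S4.\@ Decidability.} An immersion of $L(\RR^d,P)$ restricts to an immersion of $L(M^d,P)$, so Theorem~3.1 yields an equivalence.

\bigskip

{\sc Corollary 4.1}: {\em Let $p$, $P$ and $M$ be as in Theorem~$3.1$, and let $c \in \RR^\ell$. If any of the following exists, then all three do$:$

$(1)$ an immersion of $L(M^d,P)$ into $H_c;$

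$(2)$ an immersion of $L(\RR^d,P)$ into $H_c;$

$(3)$ a semialgebraic immersion of $L(\RR^d,P)$ into $H_c$.} \qed

\bigskip

Following \cite[Definition~4.10]{dec}, call a class of algebraic hypergraphs {\bf decidable} if an algorithm, given $p(x_0,\ldots,x_{k-1},y)$ over $\QQ$, produces a formula $\theta(y)$ defining the set of those $c \in \RR^\ell$ for which $H_c$ belongs to the class.

\bigskip

{\sc Corollary 4.2}: (\cite[Corollaries~4.8 and~4.12]{dec}) {\em Let $\kappa$ be an infinite cardinal. The class of algebraic hypergraphs $H$ with $\chi(H) \leq \kappa$ is decidable. In particular, the $\kappa$-avoidable polynomials over $\QQ$ form a computable set.}

\bigskip

{\it Proof}. Let $m \leq \omega$ be the number of $i < \omega$ with $\kappa^{+i} < 2^{\aleph_0}$. The algorithm depends on $\kappa$ only through $m$. Given $p$, list the finitely many $k$-templates $P \subseteq k^d$ with $1 \leq d < k$ and $e(P) \leq m$. For each of them, compute $M$ as in Theorem~3.1 and form the formula $\neg\iota_M(y)$. Let $\theta(y)$ be the conjunction of these formulas. By Corollary~4.1, Theorem~2.1 and the Remark following it, $\RR \models \theta(c)$ iff $\chi(H_c) \leq \kappa$. When $\ell = 0$, the formula $\theta$ is a sentence, and its truth can be decided. \qed

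\bigskip

Like the proof in \cite{dec}, ours finds $M$ by an unbounded search and gives no estimate for it.

\bigskip

{\sc Question 4.3}: Can $M$ in Theorem~3.1 be bounded by a primitive recursive function of $k$, $n$, $d$ and the degree of $p$?

\bigskip

\end{document}
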